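\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\SC}{\textsf{SC}\xspace}
\newcommand{\PSC}{\textsf{PSC}\xspace}
\newcommand{\LP}{\textsf{LP}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{On Rounding Partial Covers With a Single Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Partial Set Cover} problem, we are given a weighted set system and
an integer $k$, and we look for the lightest collection of sets whose union has
at least $k$ elements. Inamdar and Varadarajan proved that the problem has a
$(2\beta+2)$-approximation whenever the Set Cover \LP can be rounded within a
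factor $\beta$ on every projection of the set system. We give a short,
self-contained proof of this theorem. Its main step becomes one scan of the
sets, in any order, that buys each set whose weight per new element is at most
a fixed price. The analysis is one double count. It uses neither the pairwise
rounding of the original proof nor the maximum coverage analysis of the later
proof by Chekuri, Quanrud and Zhang. As a by-product, the same count yields the
guarantee $\beta+\ln(\beta+1)+2$.
\end{abstract}

\section{Introduction}
An instance of Set Cover (\SC) consists of elements $X=\{e_1,\ldots,e_n\}$, a
collection $\cS=\{S_1,\ldots,S_m\}$ of subsets of $X$, and a weight $w_i\ge0$
for each set $S_i$. One has to cover $X$ by sets of least total weight. The
standard relaxation, called the \SC \LP, is
\[
\text{minimize } \sum_i w_ix_i \quad\text{subject to}\quad
\sum_{i:\,e_j\in S_i}x_i\ge1 \ \ (e_j\in X),\qquad x\ge0 .
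\]
For general set systems, a logarithmic approximation factor is the best
possible under standard assumptions~\cite{Feige}. Geometry often allows the \LP
to be rounded with a smaller loss. The loss is a constant, for example, when
covering points in the plane by disks~\cite{CGKS} or guarding a 1.5D
terrain~\cite{Terrain}.

Partial Set Cover (\PSC) asks only that some $k$ of the elements be covered.
The classical guarantees for \SC were carried over to \PSC one at a time.
Slav\'ik~\cite{Slavik} did so for the greedy algorithm, Bshouty and
Burroughs~\cite{BB} for vertex cover, and Gandhi, Khuller and
Srinivasan~\cite{GKS} for bounded frequency.

Inamdar and Varadarajan~\cite{IV} found a general transfer theorem: if the \SC
\LP can be rounded within a factor $\beta$ on every subset of the elements,
then \PSC has a $(2\beta+2)$-approximation. They guess the heaviest set of an
optimal solution, solve the \LP of the residual instance, and call an element
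\emph{shallow} if it is fractionally covered to an extent below $1/2$. The
other elements, which we call \emph{deep}, are handed to the \SC rounding
algorithm. The difficulty lies in covering enough shallow elements. For this
they move \LP mass between pairs of sets, and they maintain two invariants to
keep the solution feasible.

The simplest earlier proof that we know is due to Chekuri, Quanrud and
Zhang~\cite{CQZ} (see also~\cite{CIQVZ}), and it gives the better factor
$\frac{e}{e-1}(\beta+1)$. They cover the shallow elements greedily. To bound
the cost, they restrict the \LP solution to these elements and rescale it into
a solution of a second \LP, that of Budgeted Maximum Coverage. They then need
the lemma that greedy attains a $1-1/e$ fraction of the optimum of that \LP,
which is obtained by following the residual optimum from step to step.
Extensions to several covering constraints appear in~\cite{IV2,CIQVZ,BCK}.

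\paragraph*{Our Results and Techniques}
We prove the theorem of~\cite{IV}, with the same hypothesis and the same factor
(Theorem~\ref{thm:main}). Suppose that the \LP solution has cost $c$, and that
the deep elements fall short of $k$ by $r$. We offer the price $2c/r$ for each
new element, and buy any set that is affordable at this price, until we have
$r$ new elements. Apart from the last set, this costs at most $2c$. We cannot
run out of affordable sets. Indeed, the \LP puts at least $r$ units of coverage
on the shallow elements, and fewer than $r$ of them account for less than $r/2$
units. So the \LP still covers more than $r/2$ units of uncovered elements at
cost $c$, and one of its sets must be affordable.

This count replaces the pairwise rounding of~\cite{IV}, and also the second
\LP, the rescaling and the $1-1/e$ lemma of~\cite{CQZ}. It is applied once, to
the final state of the algorithm. We also avoid the residual instance used in
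both proofs. The guessed set stays in the \LP with value $1$, and its share of
the cost pays for the last set that we buy. The only outside fact we use is
that linear programs can be solved in polynomial time.

Several ingredients are borrowed. The split into deep and shallow elements, and
the treatment of the deep ones, are from~\cite{IV}. Guessing the heaviest set
goes back to~\cite{BB,GKS}. Covering the shallow elements combinatorially, with
the \LP serving only as a certificate, is the idea of~\cite{CQZ}. Accepting a
set when its marginal gain passes a threshold is a standard device in streaming
algorithms~\cite{BMKK,MV}. Our contribution is the observation that, on shallow
elements, a single threshold read off from the \LP meets the coverage
requirement in full.

Section~\ref{sec:prelim} states the hypothesis and the \LP.
Sections~\ref{sec:preproc} and~\ref{sec:rounding} contain the whole proof.
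Section~\ref{sec:general}, which the proof does not need, treats elements with
profits and improves the factor.

\section{Preliminaries}\label{sec:prelim}
For $\Sigma\subseteq\cS$, let $w(\Sigma)$ be the total weight of its sets. We
say that $(X,\cS)$, with its weights, is \emph{$\beta$-roundable} if a
polynomial-time algorithm does the following. Given $D\subseteq X$ and $x\ge0$
with $\sum_{i:\,e_j\in S_i}x_i\ge1$ for all $e_j\in D$, it returns a collection
$\Sigma\subseteq\cS$ that covers $D$ and has $w(\Sigma)\le\beta\sum_iw_ix_i$.
In other words, the \SC \LP of every projection of the set system can be
rounded within a factor $\beta$. This is the hypothesis of~\cite{IV}.

We assume that $1\le k\le|\bigcup_iS_i|$, and write $\OPT$ for the least weight
of a collection that covers at least $k$ elements.

\medskip\noindent\textbf{\LP Formulation.}
The \PSC \LP minimizes the \emph{cost} $\sum_iw_ix_i$ over $x\in[0,1]^m$ and
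$z\in[0,1]^n$, subject to
\begin{align}
\sum_{i:\,e_j\in S_i}x_i&\ge z_j \qquad (e_j\in X), \label{eq:cover}\\
\sum_{e_j\in X}z_j&\ge k. \label{eq:k}
\end{align}

\noindent\textbf{Integrality Gap.}
As noted in~\cite{IV}, this \LP alone is too weak. If $X$ is the only set and
$k=1$, then a $1/n$ fraction of that set is a feasible solution. We therefore
require the heaviest set in use to be taken whole.

\section{Preprocessing}\label{sec:preproc}
Number the sets so that $w_1\le\cdots\le w_m$. A feasible \LP solution $(x,z)$
is \emph{anchored at $p$} if $x_p=1$ and $x_i=0$ for all $i>p$.

\begin{lemma}\label{lem:anchor}
An anchored solution of cost at most $\OPT$ can be found in polynomial time.
\end{lemma}
\begin{proof}
For each $p$, solve the \LP with the added constraints $x_p=1$ and $x_i=0$ for
$i>p$. Keep the cheapest solution found. An optimal integral solution is
anchored at the largest index that it uses, so it is feasible for one of these
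programs.
\end{proof}

Rounding this solution by Theorem~\ref{thm:rounding} below gives the main
theorem.

\begin{theorem}[Inamdar and Varadarajan~\cite{IV}]\label{thm:main}
If $(X,\cS)$ is $\beta$-roundable, then a $(2\beta+2)$-approximate solution to
the weighted \PSC instance $(X,\cS,k)$ can be found in polynomial time.
\end{theorem}

\section{Rounding Algorithm}\label{sec:rounding}
Let $(x,z)$ be a solution of cost $c$ that is anchored at $p$, so that
$\sum_{i<p}w_ix_i=c-w_p$. Define the set of deep elements and the remaining
requirement by
\[
D=\Big\{e_j\in X \;\Big|\; \sum_{i:\,e_j\in S_i}x_i\ge\tfrac12\Big\},
\qquad r=k-|D| .
\]
We have $S_p\subseteq D$ because $x_p=1$. By~\eqref{eq:cover}, every element
$e_j\notin D$ has $z_j<1/2$.

\begin{theorem}\label{thm:rounding}
If $(X,\cS)$ is $\beta$-roundable, then an anchored solution of cost $c$ can be
rounded in polynomial time to a collection of weight at most $(2\beta+2)c$ that
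covers at least $k$ elements.
\end{theorem}
\begin{proof}
The vector $2x$ is a fractional cover of $D$, so the hypothesis gives a cover
of $D$ of weight at most $2\beta c$. If $r\le0$, this cover suffices.
Otherwise, add to it the collection $\Sigma$ returned by
Algorithm~\ref{alg:scan}. The result covers at least $k$ elements by
Lemma~\ref{lem:coverage}, and $w(\Sigma)\le2c$ by Lemma~\ref{lem:cost}.
\end{proof}

\subsection{Algorithm for Covering Shallow Elements}
Assume that $r>0$. The algorithm fixes a price $\lambda\ge0$ and looks at each
of $S_1,\ldots,S_{p-1}$ once. The set $Y$ consists of $D$ and the elements of
the sets bought so far.

\begin{algorithm}[ht]
\caption{Scan}\label{alg:scan}
\begin{algorithmic}[1]
\State $\lambda\gets 2(c-w_p)/r$, \quad $Y\gets D$, \quad $\Sigma\gets\emptyset$
\For{each $i<p$, in any order}
  \If{$|Y|<k$ and $w_i\le\lambda\,|S_i\setminus Y|$}
    \State $\Sigma\gets\Sigma\cup\{S_i\}$, \quad $Y\gets Y\cup S_i$
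    \Comment{buy $S_i$}
  \EndIf
\EndFor
\State \Return $\Sigma$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:coverage}
Algorithm~\ref{alg:scan} ends with $|Y|\ge k$.
\end{lemma}
\begin{proof}
Suppose that the final $Y$ has $|Y|<k$, that is, $|Y\setminus D|<r$. Then
\begin{equation}\label{eq:count}
\sum_{i<p}x_i\,|S_i\setminus Y|
\;=\;\sum_{e_j\notin Y}\ \sum_{i:\,e_j\in S_i}x_i
\;\ge\;\sum_{e_j\notin Y}z_j
\;\ge\;k-|D|-\frac{|Y\setminus D|}{2}
\;>\;\frac r2 .
\end{equation}
The equality holds because $S_p\subseteq Y$ and $x_i=0$ for $i>p$. The next
step is~\eqref{eq:cover}. The one after it is~\eqref{eq:k}, together with
$z_j\le1$ on $D$ and $z_j<1/2$ on $Y\setminus D$.

Every $i<p$ with $S_i\not\subseteq Y$ failed the price test, and $Y$ has only
grown since then, so $w_i>\lambda\,|S_i\setminus Y|$. By~\eqref{eq:count}, at
least one such $i$ has $x_i>0$. Multiplying by $x_i$ and summing over these
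indices, we get the contradiction
\[
c-w_p\;=\;\sum_{i<p}w_ix_i\;>\;\lambda\sum_{i<p}x_i\,|S_i\setminus Y|
\;\ge\;\frac{\lambda r}{2}\;=\;c-w_p. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:scan} returns a collection with $w(\Sigma)\le2c$.
\end{lemma}
\begin{proof}
The sets bought before the last one add fewer than $r$ elements to $Y$ in
total, at a weight of at most $\lambda$ per element. The last set weighs at
most $w_p$. Hence $w(\Sigma)\le\lambda r+w_p=2c-w_p\le2c$.
\end{proof}

This completes the proof of Theorems~\ref{thm:rounding} and~\ref{thm:main}.

\begin{remark}
The additive form of the result in~\cite{IV} follows in the same way. Given any
feasible \LP solution of cost $c$, anchored or not, scan all the sets at the
price $\lambda=2c/r$. Lemma~\ref{lem:coverage} holds with the sums taken over
all $i$ and with $c$ in place of $c-w_p$. The total weight is then at most
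$(2\beta+2)c+\max_iw_i$.
\end{remark}

\section{Generalization of \PSC}\label{sec:general}
In the version with profits~\cite{KPS,IV}, each element $e_j$ has a profit
$q_j\ge0$, and the covered elements must have total profit at least $K>0$.
Write $q(Y)=\sum_{e_j\in Y}q_j$, and replace~\eqref{eq:k} by
$\sum_jq_jz_j\ge K$. Lemma~\ref{lem:anchor} is unaffected.

We also let the depth threshold be any rational $\alpha\in(0,1)$. Thus $D$ now
consists of the elements with $\sum_{i:\,e_j\in S_i}x_i\ge\alpha$, and
$r=K-q(D)$. For every $Y$ with $D\subseteq Y\subseteq X$, the
count~\eqref{eq:count} becomes
\begin{equation}\label{eq:general}
\sum_{i<p}x_i\,q(S_i\setminus Y)\;\ge\;\sum_{e_j\notin Y}q_jz_j
\;\ge\;r-\alpha\,q(Y\setminus D).
\end{equation}
For $\alpha=1/2$, Section~\ref{sec:rounding} therefore applies with $q(\cdot)$
and $K$ in place of $|\cdot|$ and $k$, and again gives the factor $2\beta+2$.

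A better factor comes from using~\eqref{eq:general} at every step. For this we
take the greedy rule, as in~\cite{CQZ}, and add up its prices in the usual
way~\cite{Chvatal}.

\begin{theorem}\label{thm:general}
If $(X,\cS)$ is $\beta$-roundable, then for every rational $\alpha\in(0,1)$,
\PSC with profits can be approximated in polynomial time within the factor
$\frac1\alpha\big(\beta+\ln\frac1{1-\alpha}\big)$.
\end{theorem}
\begin{proof}
Take an anchored solution of cost $c\le\OPT$. Rounding $x/\alpha$ gives a cover
of $D$ of weight at most $\beta c/\alpha$, which suffices if $r\le0$.
Otherwise, start from $Y=D$. While $t:=q(Y\setminus D)$ is less than $r$, buy a
set that minimizes $w_i/q(S_i\setminus Y)$ over all $i<p$ with
$q(S_i\setminus Y)>0$, and add its elements to $Y$.

Since $r-\alpha t>0$, inequality~\eqref{eq:general} shows that such a set
exists, and that its ratio $\rho$ satisfies
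\[
c-w_p\;\ge\;\rho\sum_{i<p}x_i\,q(S_i\setminus Y)\;\ge\;\rho\,(r-\alpha t).
\]
So a step that raises $t$ to $t'$ costs at most $(c-w_p)(t'-t)/(r-\alpha t)$.
Every step but the last has $t'<r$, and $1/(r-\alpha t)$ is increasing on
$[0,r]$. The sets bought therefore weigh at most
\[
(c-w_p)\int_0^r\frac{dt}{r-\alpha t}+w_p
\;=\;\frac{c-w_p}{\alpha}\ln\frac1{1-\alpha}+w_p
\;\le\;\frac c\alpha\ln\frac1{1-\alpha},
\]
where the last inequality uses $\ln\frac1{1-\alpha}\ge\alpha$.
\end{proof}

The choice $\alpha=2/3$ gives a factor below $1.5\beta+1.65$, which is less
than $\frac e{e-1}(\beta+1)$ for all $\beta\ge1$. For rational $\beta\ge1$, the
choice $\alpha=\beta/(\beta+1)$ gives
\[
\beta+1+\Big(1+\frac1\beta\Big)\ln(\beta+1)\;\le\;\beta+\ln(\beta+1)+2 .
\]
Thus, as $\beta$ grows, passing from \SC to \PSC loses only a factor of
$1+o(1)$.

\begin{thebibliography}{99}

\bibitem{BMKK} A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi, and A.~Krause.
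Streaming submodular maximization: massive data summarization on the fly.
In \emph{Proc.\ KDD}, 2014.

\bibitem{BCK} T.~Bajpai, C.~Chekuri, and P.~Kulkarni.
Covering a few submodular constraints and applications.
In \emph{Proc.\ APPROX/RANDOM}, LIPIcs 353, article 25, 2025.

\bibitem{BB} N.~H.~Bshouty and L.~Burroughs.
Massaging a linear programming solution to give a 2-approximation for a
generalization of the vertex cover problem. In \emph{Proc.\ STACS}, 1998.

\bibitem{CGKS} T.~M.~Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe.
Weighted capacitated, priority, and geometric set cover via improved
quasi-uniform sampling. In \emph{Proc.\ SODA}, 2012.

\bibitem{CIQVZ} C.~Chekuri, T.~Inamdar, K.~Quanrud, K.~Varadarajan, and
Z.~Zhang. Algorithms for covering multiple submodular constraints and
applications. \emph{J.\ Combinatorial Optimization}, 44(2):979--1010, 2022.

\bibitem{CQZ} C.~Chekuri, K.~Quanrud, and Z.~Zhang.
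On approximating partial set cover and generalizations.
arXiv:1907.04413, 2019.

\bibitem{Chvatal} V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem{Terrain} K.~Elbassioni, E.~Krohn, D.~Matijevi\'c, J.~Mestre, and
D.~\v{S}everdija. Improved approximations for guarding 1.5-dimensional
terrains. \emph{Algorithmica}, 60(2):451--463, 2011.

\bibitem{Feige} U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{J.\ ACM}, 45(4):634--652, 1998.

\bibitem{GKS} R.~Gandhi, S.~Khuller, and A.~Srinivasan.
Approximation algorithms for partial covering problems.
\emph{J.\ Algorithms}, 53(1):55--84, 2004.

\bibitem{IV} T.~Inamdar and K.~Varadarajan.
On partial covering for geometric set systems.
In \emph{Proc.\ SoCG}, 2018. arXiv:1711.04882.

\bibitem{IV2} T.~Inamdar and K.~Varadarajan.
On the partition set cover problem. arXiv:1809.06506, 2018.

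\bibitem{KPS} J.~K\"onemann, O.~Parekh, and D.~Segev.
A unified approach to approximating partial covering problems.
\emph{Algorithmica}, 59(4):489--509, 2011.

\bibitem{MV} A.~McGregor and H.~T.~Vu.
Better streaming algorithms for the maximum coverage problem.
arXiv:1610.06199, 2016.

\bibitem{Slavik} P.~Slav\'ik.
Improved performance of the greedy algorithm for partial cover.
\emph{Information Processing Letters}, 64(5):251--254, 1997.

\end{thebibliography}
\end{document}
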